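# All limits of the stiff problem: thin layers, total positivity and Krein strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all limits of heat conduction in $\mathbb R^d$ when the conductivity is arbitrary in a layer that collapses onto a barrier. The barrier may be a hyperplane or a compact connected null set, possibly fractal; in the plane, a compact barrier must not separate. For $d\ge3$ every symmetric Markovian interface law occurs, subject only to conservation of heat when the barrier is compact. For $d=2$ there is exactly one further obstruction: the excursion kernels must be circularly totally nonnegative. We also list all translation-invariant limits across a line.

## 1. Introduction

### 1.1 Previous results

The stiff problem [SP] asks for the limits of $\partial_tu=\operatorname{div}(\mathbf A_\varepsilon\nabla u)$ when $\mathbf A_\varepsilon=\mathrm{Id}$ outside a layer that collapses onto a barrier. The one-dimensional problem was treated by Lejay [Le] and by Li and Sun [LS1].

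In [LS2], Li and Sun find all limits in the plane when the barrier is a line and $\mathbf A_\varepsilon$ is a constant diagonal matrix in the layer. They obtain seven phases, and propose general layers and higher dimensions as the next problem. Other particular laws are known to arise from fractal layers [MV] and from sieves whose passages join distant points [EK].

The closest general results concern different problems.

* Camar-Eddine and Seppecher [CS] identified the Mosco closure of diffusion energies for $d\ge3$, with coefficients varying in the whole domain. Their theorem does not cover the plane.
* Ingerman and Morrow [IM] proved determinant inequalities for planar Dirichlet-to-Neumann kernels; see also Fomin [Fo]. For finite planar networks these inequalities are also sufficient [CdV, CIM].
* One-sided media that are assumed to be stratified are described by Krein strings [In, KM].

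To my knowledge, the set of limits of general thin layers has not been determined in any dimension $d\ge2$.

### 1.2 Setting

Let $d\ge2$. The *barrier* $\Gamma\subset\mathbb R^d$ is one of the following:

* **(F)** the hyperplane $\{x_d=0\}$;
* **(C)** a nonempty compact connected set of Lebesgue measure zero, with connected complement if $d=2$.

Put $\Omega=\mathbb R^d\setminus\Gamma$. A *conductivity* is a bounded, measurable, uniformly elliptic field $\mathbf A$ of symmetric matrices. A *sequence of thin layers* is a sequence of conductivities with $\mathbf A_n(x)=\mathrm{Id}$ for $\operatorname{dist}(x,\Gamma)>\varepsilon_n$, where $\varepsilon_n\to0$. No bound is required to be uniform in $n$.

A *thin-layer limit* is a nonnegative self-adjoint operator on $L^2(\mathbb R^d)$ that is the strong resolvent limit of $L_n=-\operatorname{div}\mathbf A_n\nabla$ for such a sequence. By [Mo], this is equivalent to strong convergence of the heat semigroups, and to the Mosco convergence used in [LS2].

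A *barrier Laplacian* is a nonnegative self-adjoint extension $L$ of $-\Delta|_{C_c^\infty(\Omega)}$ whose semigroup is sub-Markovian. We write $(\mathcal E,\mathcal F)$ for its Dirichlet form.

An *envelope* $U$ is, in case (F), a slab $U_h=\{|x_d|<h\}$. In case (C) it is a bounded smooth connected neighbourhood of $\Gamma$, required to be a Jordan domain if $d=2$. Every $\varepsilon$-neighbourhood of $\Gamma$ contains an envelope. (In the plane, use level curves of the Riemann map of the complement, or discs if $\Gamma$ is a point.)

On $S=\partial U$ define the *response form*
$$Q_U(f)=\inf\Big\{\mathcal E(u)-\int_{U^c}|\nabla u|^2:\ u\in\mathcal F,\ u|_S=f\Big\}.$$
Lemma 2 shows that
$$Q_U(f)=\frac12\iint_{S\times S}(f(x)-f(y))^2K_U(x,y)\,dx\,dy+\int_S\kappa_Uf^2,\tag{1}$$
with $K_U$ continuous off the diagonal. Probabilistically, $K_U(x,y)$ is the intensity of excursions into $U$ from $x$ to $y$.

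If $d=2$, then $S$ has a circular order. For a slab, run along the top line from left to right and then along the bottom line from right to left. A symmetric kernel $K$ is *circularly totally nonnegative* (CTN) if
$$\det[K(x_i,y_j)]_{i,j=1}^k\ge0$$
for every $k$ and all distinct points $x_1,\dots,x_k,y_k,\dots,y_1$ occurring in this circular order.

### 1.3 Results

**Theorem A.** *A nonnegative self-adjoint operator $L$ is a thin-layer limit if and only if the following hold.*

*(a) $L$ is a barrier Laplacian.*

*(b) In case (C) there is no killing: $\mathcal E(\chi)=\int|\nabla\chi|^2$ for all $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near $\Gamma$.*

*(c) If $d=2$, then $K_U$ is CTN for every envelope $U$.*

*It suffices to check (c) along one sequence of envelopes shrinking to $\Gamma$. Every limit is attained by layers made of two isotropic materials. In case (C), every sequence of thin layers has a convergent subsequence.*

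Now take the geometry of [LS2], where $\Gamma$ is a line in the plane. Let $\Sigma=\mathbb R\times\{+,-\}$ be its two sides, ordered as the boundary of a slab. Let $f=(f_+,f_-)$ be the trace of $u\in H^1(\Omega)$ on $\Sigma$, and consider forms
$$\mathcal E(u)=\int_\Omega|\nabla u|^2+Q(f).\tag{2}$$

**Corollary B.** *Let $Q(f)=\frac12\iint_{\Sigma\times\Sigma}(f(x)-f(y))^2J(x,y)\,dx\,dy$, where $J\ge0$ is symmetric and continuous off the diagonal. Assume $Q(f)\le C\|f\|_{H^{1/2}}^2$. Then (2) is a thin-layer limit if and only if $J$ is CTN.*

A *complete Bernstein function* is a function $\psi(z)=\alpha+\alpha' z+\int_{(0,\infty)}\frac{z}{z+\tau}\rho(d\tau)$ with $\alpha,\alpha'\ge0$ and $\rho\ge0$.

**Theorem C.** *The thin-layer limits across a line that commute with horizontal translations are exactly the forms (2) of the following two types. The approximating layers are not assumed to have any symmetry.*

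***Permeable.*** *For some $\ell\in[0,\infty)$, a finite measure $m$ on $[0,\ell]$, $b\in\mathbb R$ and $\kappa_\pm\ge0$,*
$$Q(f)=\sum_\pm\kappa_\pm\|f_\pm\|^2+\inf_w\Big\{\int_0^\ell\|\partial_yw\|^2dy+\int_{[0,\ell]}\|\partial_xw\|^2\,m(dy)\Big\}.$$
*The norms are in $L^2(\mathbb R,dx)$, and $w(x,0)=f_-(x)$, $w(x,\ell)=f_+(x+b)$. For $\ell=0$ this imposes $f_+(\cdot+b)=f_-$.*

***Impermeable.*** *$Q(f)=\sum_\pm\int\psi_\pm(\xi^2)|\hat f_\pm(\xi)|^2d\xi$, where each $\psi_\pm$ is a complete Bernstein function or is identically $+\infty$.*

The seven phases of [LS2] are the following special cases, with $b=\kappa_\pm=0$ in the permeable ones.

| Phase | Type | Parameters |
|---|---|---|
| I | permeable | $\ell=0,\ m=0$ |
| II | permeable | $\ell>0,\ m=0$ |
| IV | permeable | $\ell=0,\ m\ne0$ |
| VI | permeable | $\ell>0,\ m=\text{const}\cdot dy$ |
| III, V, VII | impermeable | $\psi_\pm=0,\ \infty,\ \text{const}\cdot\sqrt z$ |

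A permeable law with $\ell>0$ has a real-analytic symbol (§6.1). So the average of phases II and VII, which combines snapping-out jumps with Cauchy jumps, is not a limit. In particular the set of planar limits is not convex. For $d\ge3$ the analogous law is a limit, by Theorem A.

The results do not cover compact barriers that separate the plane, nor convergence in path space.

**Conventions.** Forms equal $+\infty$ off their domains. Mosco convergence $\mathcal E_n\to\mathcal E$ means:

* **(M1)** if $u_n\rightharpoonup u$ in $L^2$, then $\liminf\mathcal E_n(u_n)\ge\mathcal E(u)$;
* **(M2)** every $u$ is an $L^2$-limit of some $u_n$ with $\limsup\mathcal E_n(u_n)\le\mathcal E(u)$.

It suffices to check (M2) on a set that is dense in the form norm.

## 2. Response forms

In this section $L$ is a barrier Laplacian. The first lemma is known [FOT, §3.3]; we include its proof.

**Lemma 1.** *We have $H_0^1(\Omega)\subset\mathcal F\subset H^1(\Omega)$ and $\mathcal E(u)\ge\int_\Omega|\nabla u|^2$. Moreover $\mathcal E(u,\varphi)=\int\nabla u\cdot\nabla\varphi$ for $u\in\mathcal F$ and $\varphi\in H_0^1(\Omega)$.*

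*Proof.* For $\varphi\in C_c^\infty(\Omega)$ we have $\mathcal E(u,\varphi)=-(u,\Delta\varphi)$. Hence $H^1_0(\Omega)\subset\mathcal F$ and $|(u,\Delta\varphi)|\le\mathcal E(u)^{1/2}\|\nabla\varphi\|$. Elliptic regularity gives $u\in H^1_{\rm loc}(\Omega)$.

For bounded $u$ and $0\le\varphi\le1$, every Dirichlet form satisfies
$$\mathcal E(u,\varphi u)-\tfrac12\mathcal E(u^2,\varphi)\le\mathcal E(u)$$
by [BH, §I.4.1]. Here the left side equals $\int\varphi|\nabla u|^2$. Let $\varphi\uparrow1$, and remove the boundedness of $u$ by truncation. The last assertion follows by density. ∎

Put $\mathcal E_U(u)=\mathcal E(u)-\int_{U^c}|\nabla u|^2\ge0$. By Lemma 1, we may replace $u\in\mathcal F$ outside $U$ by any $H^1$ function with the same trace on $S$. The result lies in $\mathcal F$, and $\mathcal E_U(u)$ does not change.

The functional $Q_U$ is a quadratic form on $H^{1/2}(S)$. An extension supported near $S$ shows that $Q_U(f)\le C\|f\|^2_{H^{1/2}}$.

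**Lemma 2.** *Formula (1) holds, with $K_U\ge0$ symmetric and continuous off the diagonal, and with $\kappa_U\ge0$ bounded.*

*Proof.* Remove from $U$ a thin collar $W$ along $S$, leaving an envelope $U'$ with boundary $S'$. Let $D(f,g)$ be the Dirichlet energy of the harmonic function on $W$ with values $f$ on $S$ and $g$ on $S'$.

We use the classical Douglas formula (see [CF, §5.8]; for a slab, use the Fourier transform):
$$D(f,g)=\frac12\iint_{\partial W\times\partial W}(F(x)-F(y))^2N(x,y)\,dx\,dy,\qquad F=(f,g).$$
Here $N$ is symmetric and continuous off the diagonal, and $0\le N\le C|x-y|^{-d}$.

For $x\in S$ put $N_x=N(x,\cdot)|_{S'}$ and $\nu(x)=\int_{S'}N_x$. Put $Pf=\int_Sf(x)N_x\,dx$. The replacement property gives
$$Q_U(f)=\inf_g\{D(f,g)+Q_{U'}(g)\}=D(f,0)+\inf_g\{D(0,g)+Q_{U'}(g)-2(Pf,g)\}.$$
The form $D(0,g)+Q_{U'}(g)$ is comparable to $\|g\|^2_{H^{1/2}(S')}$. Let $G$ be the bounded inverse of its operator on $L^2(S')$. The minimizer is $g=GPf$, so
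$$Q_U(f)=\frac12\iint_{S\times S}(f(x)-f(y))^2N+\int_S\nu f^2-\iint_{S\times S} r(x,y)f(x)f(y),$$
where $r(x,y)=(N_x,GN_y)$ is symmetric and continuous.

Let $f\in C_c^\infty(S)$ with $0\le f\le1$. Take a minimizing sequence for $Q_U(f)$ whose members have values in $[0,1]$ outside $U$. Truncation to $[0,1]$ does not increase $\mathcal E_U$, so the truncated sequence is also minimizing. Its traces on $S'$ therefore converge to $GPf$. Thus $0\le GPf\le1$, and
$$0\le\int_S r(x,y)f(y)\,dy\le\nu(x).$$
It follows that $r\ge0$ and $\int r(x,y)\,dy\le\nu(x)$. Take $K_U=N+r$ and $\kappa_U=\nu-\int r(\cdot,y)\,dy$. ∎

For a form $Q$ on $S$ with $Q(f)\le C\|f\|^2_{H^{1/2}}$, define
$$\mathcal E^{U,Q}(u)=\int_{U^c}|\nabla u|^2+Q(u|_S).$$
Here $u\in L^2(\mathbb R^d)$ is $H^1$ outside $\overline U$, and the trace is taken from outside. This form is closed, and $C_c^\infty(\mathbb R^d)$ is dense in its domain. Write $\mathcal E^U=\mathcal E^{U,Q_U}$.

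**Lemma 3.** *If the envelopes $U_k$ shrink to $\Gamma$, then $\mathcal E^{U_k}\to\mathcal E$ in the sense of Mosco. In particular the forms $Q_{U_k}$ determine $L$.*

*Proof.* We have $\mathcal E^U(u)=\inf\{\mathcal E(w):w=u\text{ on }U^c\}\le\mathcal E(u)$, which gives (M2).

For (M1), let $u_k\rightharpoonup u$ with $\mathcal E^{U_k}(u_k)$ bounded. Choose $w_k=u_k$ on $U_k^c$ with $\mathcal E(w_k)\le\mathcal E^{U_k}(u_k)+1/k$. By Rellich's theorem, $w_k\to u$ in $L^2_{\rm loc}(\Omega)$.

Let $w_k^M$ be the truncation of $w_k$ to $[-M,M]$. It is bounded in $L^2(\mathbb R^d)$. In case (C) this is because $|U_k|$ is bounded. In case (F) it follows from Lemma 1 and the Poincaré inequality on vertical segments. Hence $w_k^M\rightharpoonup u^M$, and
$$\mathcal E(u^M)\le\liminf\mathcal E(w_k^M)\le\liminf\mathcal E^{U_k}(u_k).$$
Let $M\to\infty$. ∎

## 3. Necessity in Theorem A

Let $d=2$. A *circular family* consists of nonzero functions $\varphi_1,\dots,\varphi_k,\psi_k,\dots,\psi_1\ge0$ in $C_c^\infty(S)$, supported in disjoint compact arcs that occur in this circular order.

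If $Q$ has the form (1) with kernel $K$, then $-Q(\varphi_i,\psi_j)=\iint\varphi_i(x)\psi_j(y)K(x,y)$. By multilinearity and continuity, $K$ is CTN if and only if
$$\det[-Q(\varphi_i,\psi_j)]\ge0\quad\text{for every circular family.}\tag{3}$$
Condition (3) is preserved under pointwise convergence of forms on $C_c^\infty(S)$.

The next lemma extends [IM] to measurable matrices and potentials, using the nodal argument of that paper.

**Lemma 4.** *Let $U\subset\mathbb R^2$ be a slab or a smooth Jordan domain. Let $\mathbf A$ be a conductivity and $V\ge0$ a bounded measurable function. Then (3) holds for*
$$q(f)=\min\Big\{\int_U\mathbf A\nabla u\cdot\nabla u+Vu^2:\ u\in H^1(U),\ u|_S=f\Big\}.$$

*Proof.* Suppose $(\mathbf A_j,V_j)\to(\mathbf A,V)$ almost everywhere, with uniform bounds and ellipticity constants. By the Poincaré inequality in $H^1_0(U)$, the minimizers satisfy
$$\|u_j-u\|_{H^1}\le C\big(\|(\mathbf A_j-\mathbf A)\nabla u\|+\|(V_j-V)u\|\big)\to0.$$
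So we may assume that $\mathbf A-\mathrm{Id}$ and $V$ are smooth and compactly supported in $U$. After a conformal map, $U$ is the unit disc.

We claim that the determinant in (3) is nonzero. Otherwise some $f=\sum c_i\varphi_i\ne0$ has a minimizer $u$ whose normal derivative $g$ satisfies $\int g\psi_j=0$ for all $j$.

Let $Y$ be an open arc that contains the arcs of the $\psi_j$ and misses those of the $\varphi_i$. The function $u$ is harmonic in an annulus along the circle and vanishes on $Y$. Hence $g$ is real-analytic on $Y$. It is not identically zero there, since otherwise $u$ would vanish in the annulus.

Thus $g$ takes both signs on the support of each $\psi_j$. So there are points $y_0,\dots,y_k$, in order along $Y$, at which $g$ alternates in sign.

Let $D_j$ be the component of $\{u\ne0\}$ adjacent to $y_j$. The signs of $u$ on $D_0,\dots,D_k$ alternate. By the maximum principle, $\overline{D_j}$ contains a point $x_j$ of the circle at which $f$ has the sign of $u$ on $D_j$. Join $y_j$ to $x_j$ by a simple arc in $D_j$.

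Consecutive arcs are disjoint, so their endpoints do not interlace. Therefore $x_0,\dots,x_k$ occur monotonically along the complement of $Y$, and $f$ has at least $k$ sign changes there. But $\sum c_i\varphi_i$ has at most $k-1$. This proves the claim.

Now deform $(\mathbf A,V)$ linearly to $(\mathrm{Id},0)$. The determinant is continuous and never vanishes, so its sign is that for the Laplacian. Map the disc to a half-plane, so that the $\varphi_i$ are supported in $x<0$ and the $\psi_j$ in $y>0$. The kernel becomes
$$\frac1{\pi(x-y)^2}=\frac1\pi\int_0^\infty e^{-t|x|}e^{-ty}\,t\,dt.$$
For points $x_i,y_j$ in the supports, the sequences $(|x_i|)$ and $(y_j)$ are monotone in the same direction. So $\det[e^{-t_l|x_i|}]$ and $\det[e^{-t_ly_j}]$ have the same sign. The integral Cauchy–Binet formula gives (3). ∎

**Proof of necessity.** Let $L_n\to L$, with forms $\mathcal E_n\to\mathcal E$.

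*(a)* The sub-Markov property passes to the limit. For $\varphi\in C_c^\infty(\Omega)$ and large $n$, we have $(1+L_n)^{-1}(1-\Delta)\varphi=\varphi$. Hence $L\varphi=-\Delta\varphi$.

*(b)* By (M1), $\mathcal E(\chi)\le\liminf\mathcal E_n(\chi)=\int|\nabla\chi|^2$. Lemma 1 gives the reverse inequality.

*(c)* Fix $U$ and $\lambda>0$. Let $q_n^\lambda$ be the form of Lemma 4 for $(\mathbf A_n,\lambda)$, and put
$$Q^\lambda_U(f)=\inf\Big\{\mathcal E_U(u)+\lambda\int_Uu^2:\ u\in\mathcal F,\ u|_S=f\Big\}.$$
As $\lambda\downarrow0$, $Q_U^\lambda(f)$ decreases to $Q_U(f)$. So it suffices to prove that $q_n^\lambda(f)\to Q_U^\lambda(f)$ for $f\in C_c^\infty(S)$.

Extend $f$ to $F\in C_c^\infty(\Omega)$. For large $n$,
$$q_n^\lambda(f)=\int_U(|\nabla F|^2+\lambda F^2)+\inf_{v=0\text{ on }U^c}\big\{\mathcal E_n(v)+\lambda\|v\|^2+2(v,(\lambda-\Delta)F)\big\}.$$
The same formula with $\mathcal E$ gives $Q_U^\lambda(f)$. The minimizers are bounded in $L^2$, so (M1) yields $\liminf q_n^\lambda(f)\ge Q_U^\lambda(f)$.

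For the upper bound, let $v\in\mathcal F$ vanish on $U^c$, and take $v_n\to v$ as in (M2). Choose a Lipschitz function $0\le\chi\le1$ that equals $1$ on an $\varepsilon$-neighbourhood of $\Gamma$ and $0$ on $U^c$. Then $\tilde v_n=\chi v_n+(1-\chi)v$ vanishes on $U^c$ and tends to $v$. Since $(v_n-v)\nabla\chi\to0$ in $L^2$, convexity gives
$$\mathcal E_n(\tilde v_n)\le\mathcal E_n(v_n)+\int(1-\chi)\big(|\nabla v|^2-|\nabla v_n|^2\big)+o(1).$$
By weak lower semicontinuity, the integral has nonpositive upper limit. Thus $\limsup\mathcal E_n(\tilde v_n)\le\mathcal E(v)$, which proves the upper bound. ∎

## 4. Construction of the layers

We use the following theorem.

**Curtis–Ingerman–Morrow** [CIM, Theorem 4]. *Let $(c_{ij})_{i\ne j}$ be a symmetric CTN kernel on $N$ points of a circle. Then there is a finite resistor network, drawn without crossings in the disc and with these points as terminals, whose minimal energy for terminal potentials $z$ is $\sum_{i<j}c_{ij}(z_i-z_j)^2$.*

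**Proposition 5.** *Let $U$ be an envelope. Let $Q$ have the form (1), with $K\ge0$ symmetric and continuous off the diagonal, $\kappa\ge0$ bounded, and $Q(f)\le C\|f\|^2_{H^{1/2}}$. Assume that $\kappa=0$ in case (C), and that $K$ is CTN if $d=2$.*

*Then $\mathcal E^{U,Q}$ is a Mosco limit of forms $\int\mathbf a_n|\nabla u|^2$, where $\mathbf a_n=1$ outside $U$ and $\mathbf a_n$ takes two positive values in $U$.*

*Proof.* As in [CS], nonlocal terms are produced by thin, highly conducting connections.

**Step 1: discretization.** For large $n$, take a maximal $1/n$-separated subset of $S$. Let $x_1,\dots,x_N$ be its points in $\{|x|\le n\}$, and let $Y_i\subset S$ be their Voronoi cells with respect to the whole set. Put
$$I_i=\{x\in S:|x-x_i|<1/(8n)\},\qquad\omega_n=\sum_i\frac{|Y_i|}{|I_i|}\mathbf 1_{I_i}.$$
The $\omega_n$ are uniformly bounded and tend to $1$ weak-$*$ in $L^\infty(S)$. Hence $\omega_n\otimes\omega_n\to1$ weak-$*$ as well.

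Let $Q_n$ be the form (1) with data $(\omega_n\otimes\omega_n)K$ and $\omega_n\kappa$. If $f$ equals a constant $z_i$ on each $I_i$, then
$$Q_n(f)=\sum_{i<j}c_{ij}(z_i-z_j)^2+\sum_i\kappa_iz_i^2,$$
where
$$c_{ij}=\iint_{I_i\times I_j}(\omega_n\otimes\omega_n)K,\qquad\kappa_i=\int_{I_i}\omega_n\kappa.$$

**Step 2: a network.** There is a network with minimal energy $\sum_{i<j}c_{ij}(z_i-z_j)^2$ that is drawn without crossings in $\overline U$ and meets $S$ only at its terminals $x_i$. For $d\ge3$, join $x_i$ to $x_j$ whenever $c_{ij}>0$, by arcs in general position. For $d=2$, the kernel $(c_{ij})$ is CTN by multilinearity, and the Curtis–Ingerman–Morrow theorem applies. We take the edges to be polygonal.

If $\kappa_i>0$, then $U$ is a slab. Attach to $x_i$ a short pendant edge of conductance $\kappa_i$, ending at a small cube. The cube is a new vertex $r_i$, called a *reservoir*.

A compactly supported piecewise linear homeomorphism of $U$ carries these cubes onto disjoint long boxes of volume at least $n^2\kappa_i$, lying in $\{|x|>n\}$. It carries the rest of the drawing along and creates no crossings.

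Write $\mathcal N(z)=\sum_{e=vw}c_e(z_v-z_w)^2$ for the energy of the whole network.

**Step 3: thickening.** Choose a short straight piece $\sigma_e$ of each edge; for a pendant edge, choose it next to the reservoir. Thicken the components of what remains, adding a thin cap over $I_i$ at each terminal. We obtain bounded connected Lipschitz domains $B_v\subset U$, one for each vertex, with disjoint closures and with these properties:

* $\overline{B_{x_i}}\cap S=\overline{I_i}$, and the other closures miss $S$;
* for $e=vw$, the segment $\sigma_e$ meets these closures only at its ends, where it is perpendicular to flat pieces of $\partial B_v$ and $\partial B_w$;
* $|B_{r_i}|\ge n^2\kappa_i$ and $B_{r_i}\subset\{|x|>n\}$;
* the other $B_v$ have total volume at most $1/n$.

For large $t$, let $T_e$ be the cylinder with axis $\sigma_e$ and cross-sectional area $c_e|\sigma_e|/t$. Put $Z=\bigcup_v B_v\cup\bigcup_e T_e$. Define $\mathbf a_n=t$ on $Z$ and $\mathbf a_n=s$ on $U\setminus Z$. We choose $t$ now and $s>0$ in Step 5.

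For $u\in H^1(\mathbb R^d)$, let $z_v$ be its mean on $B_v$, and put $e(u)=\int_U\mathbf a_n|\nabla u|^2$. The trace and Poincaré inequalities give $p>2$ and a constant $M$, independent of $t$ and $s$, such that
$$\|u-z_v\|_{L^p(\partial B_v)}\le Mt^{-1/2}e(u)^{1/2}.$$
By Hölder's inequality, the mean of $u$ over a base of $T_e$ differs from the adjacent $z_v$ by $O(t^{1/p-1/2})\,e(u)^{1/2}$. By Cauchy–Schwarz, $t\int_{T_e}|\nabla u|^2$ is at least $c_e$ times the squared difference of the two base means.

Fix $t$ so large that the cylinders are disjoint, touch the $B_v$ only along their bases, have total volume at most $1/n$, and
$$\mathcal N(z)^{1/2}\le(1+\tfrac1n)\,e(u)^{1/2},\qquad\sum_i\int_{I_i}(u-z_{x_i})^2\le\frac{e(u)}n.\tag{4}$$
The volume bound on the reservoirs gives $\sum_i\kappa_iz_{r_i}^2\le\|u\|^2/n^2$.

Let $\Pi_nu$ equal $z_{x_i}$ on $I_i$, and $u|_S$ elsewhere on $S$. The triangle inequality gives
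$$Q_n(\Pi_nu)^{1/2}\le(1+\tfrac1n)\,e(u)^{1/2}+\|u\|/n.\tag{5}$$

**Step 4: (M1).** Let $u_n\rightharpoonup u$ with $\int\mathbf a_n|\nabla u_n|^2$ bounded. Then $u_n\rightharpoonup u$ in $H^1(\mathbb R^d\setminus\overline U)$. By compactness of the trace and (4), $f_n:=\Pi_nu_n$ tends to $f:=u|_S$ in $L^2_{\rm loc}(S)$.

Let $X\subset S\times S$ be compact and disjoint from the diagonal. For every $R>0$,
$$\iint_X(\omega_n\otimes\omega_n)K\min\{(f_n(x)-f_n(y))^2,R\}\to\iint_XK\min\{(f(x)-f(y))^2,R\}.$$
The same argument applies to the killing term. Letting $X$ and $R$ increase gives $\liminf Q_n(f_n)\ge Q(f)$. Together with (5) and the lower semicontinuity of $\int_{U^c}|\nabla u|^2$, this proves (M1).

**Step 5: (M2).** Fix a countable family in $C_c^\infty(\mathbb R^d)$ that is dense in the form norm, and let $u$ belong to it. Take a smooth $\zeta$ that equals $1$ for $|x|\le1/4$ and is supported in $|x|<1/2$. Put
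$$\tilde u_n(x)=u(x)+\sum_i\zeta(n(x-x_i))\,(u(x_i)-u(x)).$$
These functions are uniformly Lipschitz and supported in a fixed ball. They converge to $u$ uniformly and in $H^1$.

The function $(1\wedge|x-y|^2)K(x,y)$ is integrable over $\{|x|\le R\}\times S$ for every $R$. To see this, apply $Q$ to cutoff functions and to their products with the coordinates. Dominated convergence and weak-$*$ convergence now give $Q_n(\tilde u_n|_S)\to Q(u|_S)$.

Let $z$ minimize $\mathcal N$ subject to $z_{x_i}=u(x_i)$ and $z_{r_i}=0$. Then $\mathcal N(z)=Q_n(\tilde u_n|_S)$, and we may assume $|z_v|\le\sup|u|$.

Define $w_n=\tilde u_n$ on $U^c$ and $w_n=z_v$ on $B_v$. Let $w_n$ be affine along the axis of each $T_e$. This function is Lipschitz on $U^c\cup\overline Z$, and $t\int_Z|\nabla w_n|^2=\mathcal N(z)$.

Extend $w_n$ to a compactly supported Lipschitz function on $\mathbb R^d$. By adding an element of $C_c^\infty(U\setminus\overline Z)$, arrange that $\|w_n-u\|_{L^2(U\setminus Z)}\le1/n$. For large $n$, both $u$ and $w_n$ vanish on the reservoirs, and the rest of $Z$ has volume at most $2/n$. Hence $w_n\to u$ in $L^2$.

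Finally, choose $s$ so small that $s\int_{U\setminus Z}|\nabla w_n|^2\le1/n$ for the first $n$ members of the family. Then $\int\mathbf a_n|\nabla w_n|^2\to\mathcal E^{U,Q}(u)$. ∎

## 5. Proofs of Theorem A and Corollary B

**Sufficiency in Theorem A.** Assume (a) and (b), and assume (c) along envelopes $U_k$ shrinking to $\Gamma$. In case (C), condition (b) gives $Q_{U_k}(1)=0$, so $\kappa_{U_k}=0$.

By Proposition 5, each $\mathcal E^{U_k}$ is a limit of two-material layers in $U_k$. By Lemma 3, $\mathcal E^{U_k}\to\mathcal E$. Strong resolvent convergence is metrizable, so a diagonal sequence converges to $L$.

**Compactness in case (C).** Let $f\in C_c^\infty(\mathbb R^d)$ and $u_n=(1+L_n)^{-1}f$. Then $|u_n|\le\sup|f|$, and $u_n$ is bounded in $H^1_{\rm loc}(\Omega)$. Outside a fixed ball we have $(1-\Delta)u_n=0$, so the maximum principle gives uniform exponential decay. Since $|\Gamma|=0$, the sequence $u_n$ is precompact in $L^2$.

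A subsequence of the resolvents therefore converges strongly to a self-adjoint operator $G$ with $0\le G\le1$. We have $G(1-\Delta)\varphi=\varphi$ for $\varphi\in C_c^\infty(\Omega)$. So $G$ has dense range and is injective. Thus $G=(1+L)^{-1}$ for a nonnegative self-adjoint $L$. ∎

**Proof of Corollary B.** Suppose $J$ is CTN. Identify $\Sigma$ with $\partial U_h$ and apply Proposition 5 to $\mathcal E^{U_h,Q}$. The operator of this form is zero on $L^2(U_h)$. On $L^2(U_h^c)$ it is $L$, with the two half-planes shifted outwards by $h$. Its resolvent converges strongly to that of $L$ as $h\to0$, so $L$ is a limit.

Conversely, suppose $L$ is a limit, and let $f\in C_c^\infty(\Sigma)$. Extending $f_\pm$ independently of $x_2$ inside $U_h$ gives $Q_{U_h}(f)\le Q(f)+h\|f'\|^2$.

The traces $g_h$ on $\Sigma$ of almost minimizers satisfy $\|g_h-f\|^2=O(h)$. Fatou's lemma gives $\liminf Q_{U_h}(f)\ge\liminf Q(g_h)\ge Q(f)$. Hence $Q_{U_h}(f)\to Q(f)$, and (3) passes to $Q$. ∎

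## 6. Proof of Theorem C

Write $Q_h=Q_{U_h}$ and $z=\xi^2$.

### 6.1 Strings

A *string* $(\ell,m,\mu)$ consists of $\ell\ge0$ and finite measures $m,\mu$ on $[0,\ell]$, called its mass and its potential. Its energy at $z\ge0$ is
$$\int_0^\ell|w'|^2dy+\int|w|^2(z\,dm+d\mu).$$
Its *transfer matrix* $T(z)=\begin{pmatrix}D&B\\C&A\end{pmatrix}$ maps $(w(0),w'(0-))$ to $(w(\ell),w'(\ell+))$ for solutions of $dw'=w\,(z\,dm+d\mu)$.

We use three standard facts [KK]. The first two follow from the Picard series and integration by parts. The third is Stieltjes' continued fraction theorem.

**(S1)** $T$ is entire, has determinant $1$, and is multiplicative under concatenation of strings. It is continuous under convergence of $\ell$ and weak convergence of $m$ and $\mu$. Also $B(0)\ge\ell$ and $C(1)\ge|m|+|\mu|$, where $|\cdot|$ denotes total mass.

**(S2)** If $\ell>0$, the minimal energy as a function of $(w(\ell),w(0))$ has the matrix
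$$\frac1B\begin{pmatrix}A&-1\\-1&D\end{pmatrix},$$
which we call the *symbol* of the string. Atoms of $\mu$ at the ends add constants to the diagonal. If $\mu=0$, then $A(0)=D(0)=1$, $B(0)=\ell$, and
$$\Big(\frac{A+D}B\Big)'(0)=\int\big((y/\ell)^2+(1-y/\ell)^2\big)\,dm\ge\frac{|m|}2.$$

**(S3)** Let $\alpha_0,\dots,\alpha_N>0$, and let $\tau_1,\dots,\tau_N>0$ be distinct. Then $\alpha_0+\sum_{j=1}^N\alpha_jz/(z+\tau_j)$ equals $A/B$ for a string with $\ell=1/\alpha_0$, $\mu=0$, and $m$ consisting of $N$ interior atoms. For this string, $A$, $B$ and $D$ are polynomials of degree $N$.

The homogeneous string $(t,dy,0)$ has transfer matrix
$$P_t=\begin{pmatrix}p&\sigma\\z\sigma&p\end{pmatrix},\qquad p=\cosh t\xi,\qquad\sigma=\sigma_t=\frac{\sinh t\xi}{\xi}.$$

### 6.2 The listed forms are limits

Each listed $Q$ is lower semicontinuous on $L^2(\Sigma)$, by the Fourier transform and Fatou's lemma. Each is Markovian: in the permeable case truncate $w$, and in the impermeable case $\psi_\pm(\xi^2)$ is a Lévy exponent or imposes $f_\pm=0$. So (2) defines a barrier Laplacian. By Theorem A it remains to check (3) for $Q_h$.

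*Permeable case.* Shifting the top line preserves the circular order, so assume $b=0$. The Fourier symbol of $Q_h$ is then the symbol of the string $(\ell,m,\kappa_-\delta_0+\kappa_+\delta_\ell)$ with a homogeneous string of length $h$ attached at each end.

Approximate the mass and potential of this longer string weakly by bounded densities $m_j(y)$ and $\mu_j(y)$, with $\inf m_j>0$. Leave the outer halves of the two attached pieces unchanged. The corresponding forms are those of Lemma 4 for a slab, with $\mathbf A=\operatorname{diag}(m_j(y),1)$ and $V=\mu_j(y)$. Their symbols converge pointwise by (S1) and are bounded by $|\xi|\coth(h|\xi|/2)$. So (3) passes to $Q_h$.

*Impermeable case.* Each $\psi_\pm$ is a pointwise limit on $(0,\infty)$ of functions as in (S3). Join two strings given by (S3) at their ends $y=0$, and place a mass $M$ at the junction. As $M\to\infty$, the symbol tends for $z>0$ to the diagonal matrix of the two functions.

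Thus the symbol of $Q_h$ is an iterated pointwise limit of symbols from the permeable case. All of these are bounded by $|\xi|\coth(h|\xi|)$, so (3) again passes to the limit.

### 6.3 Every invariant limit is listed

Let $L$ be a translation-invariant limit. Then $K_{U_h}$ is translation invariant. It equals $k_+(x-y)$ on the top line, $k_-(x-y)$ on the bottom line, and $k(x-y)$ for $x$ on the top and $y$ on the bottom. The killing rates are constants $\kappa^h_\pm$.

Since $Q_h$ is finite on test functions, $k$ is integrable and $k_\pm$ are integrable at infinity. The symbol of $Q_h$ is
$$\Lambda_h=\begin{pmatrix}a&-\beta\\-\beta^*&c\end{pmatrix},\qquad\beta(\xi)=\int k(x)e^{-i\xi x}dx,\qquad\beta^*(\xi)=\beta(-\xi).$$
Here
$$a=\kappa^h_++\beta(0)+\int(1-\cos\xi x)\,k_+(x)\,dx,$$
and $c$ is given by the same formula with $\kappa_-^h$ and $k_-$. We add a subscript $h$ when needed.

Minimizing over the two strips that make up $U_{h+t}\setminus U_h$ gives
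$$\Lambda_{h+t}=\sigma^{-1}\big(p-(p+\sigma\Lambda_h)^{-1}\big),\qquad\beta_{h+t}=\frac{\beta_h}{\det(p+\sigma\Lambda_h)}.\tag{6}$$
So $\beta_h$ vanishes identically either for all $h$ or for none.

**Step 1: the diagonal entries.** Apply CTN on the top line with $x_i=-s_i$ and $y_j=s_j$, where $0<s_1<s_2<\cdots$. All matrices $[k_+(s_i+s_j)]$ have nonnegative principal minors, so they are positive semidefinite.

By the Bernstein–Widder theorem [Wi, Ch. VI], a continuous function on $(0,\infty)$ with this property is the two-sided Laplace transform of a positive measure. Integrability at infinity forces that measure to be carried by $(0,\infty)$. Since
$$\int_{\mathbb R}(1-\cos\xi x)e^{-t|x|}dx=\frac2t\cdot\frac{z}{z+t^2},$$
we obtain positive measures $\rho_\pm$ on $(0,\infty)$ with
$$a=a(0)+\int\frac z{z+\tau}\,\rho_+(d\tau),\qquad c=c(0)+\int\frac z{z+\tau}\,\rho_-(d\tau).\tag{7}$$

Suppose $\beta\equiv0$. For $\xi\ne0$, formula (6) shows that
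$$e^{2h|\xi|}\,\frac{|\xi|-a_h}{|\xi|+a_h}$$
does not depend on $h$. So $a_h$ has a limit $\psi_+(z)\in[0,\infty]$ as $h\to0$.

Since $a_h(z)\le\max(1,z/z')\,a_h(z')$, this limit is either finite everywhere or infinite everywhere on $(0,\infty)$. A finite pointwise limit of complete Bernstein functions is a complete Bernstein function [SSV, Ch. 7].

Define $\psi_-$ from $c_h$ in the same way. The impermeable form with these $\psi_\pm$ has the same $Q_h$ as $L$ for every $h$. By Lemma 3, it is the form of $L$.

From now on, assume $\beta\not\equiv0$.

**Step 2: entire functions.** Take the $x_i$ on the top line and the $y_j$ on the bottom line, both increasing. CTN gives $\det[k(x_i-y_j)]\ge0$.

Schoenberg's theorem [Sc] says that, for a nonzero integrable $k$ with this property, $\Phi:=1/\beta$ is an entire function of the form
$$\Phi(\xi)=\ell\,e^{\gamma\xi^2+ib\xi}\prod_j(1+i\delta_j\xi)e^{-i\delta_j\xi},\tag{8}$$
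where $\ell>0$, $\gamma\ge0$, $b,\delta_j\in\mathbb R$ and $\sum\delta_j^2<\infty$. We use this for all thicknesses together.

By (6), for real $\xi$,
$$\Phi_{h+t}-p^2\Phi_h=p\sigma X+\sigma^2Y,\qquad X=(a+c)\Phi_h,\quad Y=(ac-\beta\beta^*)\Phi_h.$$
Two values $t_1<t_2$ give a linear system for $X$ and $Y$. Its coefficients and left sides are entire, and its determinant is $\sigma_{t_1}\sigma_{t_2}\sigma_{t_2-t_1}$. For small $t_1,t_2$ this determinant has no zero in any prescribed disc. Hence $X$ and $Y$ are entire.

It follows that $a+c=X/\Phi$ is meromorphic. By (7) and Stieltjes inversion, $\rho_++\rho_-$ is carried by a discrete set. So $a$ and $c$ are meromorphic, their poles are simple, and each of these is a pole of $a+c$. Therefore $a\Phi$ and $c\Phi$ are entire. So is
$$(a\Phi)(c\Phi)-Y\Phi=\Phi(\xi)/\Phi(-\xi).$$
Replacing $\xi$ by $-\xi$ shows that the reciprocal is entire too. Thus the zeros of $\Phi$ are symmetric, with multiplicities, and (8) becomes
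$$\Phi(\xi)=e^{ib\xi}B(z),\qquad B(z)=\ell\,e^{\gamma z}\prod_j(1+z/\tau_j),\qquad\tau_j>0,\quad\sum_j\tau_j^{-1}<\infty.$$

The determinant in (6) is positive for real $\xi$, so $b$ does not depend on $h$. Replacing $f_+$ by $f_+(\cdot+b)$, we may assume $b=0$.

The functions $A=aB$, $D=cB$ and $C=Y$ are now entire in $z$, and $AD-BC=1$. At a zero of $B$ we have $AD=1$. So that zero is a pole of both $a$ and $c$, and it is simple. Comparing residues gives
$$a=\kappa^h_++\frac1\ell+\sum_j\frac{\alpha_jz}{z+\tau_j},\qquad c=\kappa^h_-+\frac1\ell+\sum_j\frac{\alpha'_jz}{z+\tau_j},\qquad\alpha_j\alpha_j'\tau_j^2=\frac1{B'(-\tau_j)^2},\tag{9}$$
with $\alpha_j,\alpha_j'>0$ and $\tau_1<\tau_2<\cdots$.

**Step 3: $\gamma=0$.** Fix $t>0$. Formula (6) gives
$$\sigma^2=B_h^2\,(p+\sigma a)(p+\sigma c)-B_hB_{h+t}.$$
Take $z=-r+i$, and let $r\to\infty$ along $\sin(t\sqrt r)=1$. Then $|\sigma|^2\sim1/r$ and $p$ is bounded. By (7), $a$ and $c$ are $O(r^2)$. The product formula gives $|B_h|\le e^{-\gamma r+o(r)}$ and $|B_{h+t}|\le e^{o(r)}$. If $\gamma>0$, the right side would decay exponentially, which is impossible.

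**Step 4: $\Lambda_h$ is the symbol of a string.** Put
$$B_N=\ell\prod_{j\le N}(1+z/\tau_j),\qquad\theta_{jN}=\prod_{i>N}(1-\tau_j/\tau_i)\in(0,1]\quad(j\le N).$$
If $B$ has finitely many zeros, let $N$ be their number. We have $B'(-\tau_j)=\theta_{jN}B_N'(-\tau_j)$, and $\theta_{jN}\uparrow1$ as $N$ increases. Define
$$a_N=\frac1\ell+\sum_{j\le N}\frac{\theta_{jN}\alpha_jz}{z+\tau_j},\qquad c_N=\frac1\ell+\sum_{j\le N}\frac{\theta_{jN}\alpha'_jz}{z+\tau_j}.$$
By (9), the residues of $a_N$ and $c_N$ at $-\tau_j$ have product $B_N'(-\tau_j)^{-2}$.

By (S3), $a_N=\tilde A/\tilde B$ for a string $(\ell,m_N,0)$. The polynomials $\tilde B$ and $B_N$ have the same degree, the same zeros and the same value at $0$, so they are equal.

Since $\tilde A\tilde D=1$ at these zeros, $\tilde D/\tilde B$ has the same residues as $c_N$. Both functions are bounded at infinity and equal $1/\ell$ at $0$. Hence $\tilde D/\tilde B=c_N$.

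By (S2),
$$|m_N|\le2\big(a_N'(0)+c_N'(0)\big)\le2\big(a'(0)+c'(0)\big)<\infty.$$
Let $m_h$ be a weak limit point of $(m_N)$, and write $\ell_h=\ell$. For $z\ge0$ we have $a_N\to a-\kappa_+^h$, $c_N\to c-\kappa_-^h$ and $B_N\to B$. By (S1) and (S2), $\Lambda_h$ is the symbol of the string
$$(\ell_h,\ m_h,\ \kappa^h_-\delta_0+\kappa^h_+\delta_{\ell_h}).$$

**Step 5: $h\to0$.** Let $T_h$ be the transfer matrix of this string. A symbol determines its transfer matrix, so (6) gives $T_{h+t}=P_tT_hP_t$. Hence $T_0:=P_h^{-1}T_hP_h^{-1}$ does not depend on $h$, and $T_h\to T_0$ as $h\to0$.

By the inequalities in (S1), the quantities $\ell_h$, $|m_h|$ and $\kappa_\pm^h$ stay bounded. Passing to a subsequence shows that $T_0$ is the transfer matrix of a string $(\ell,m,\kappa_-\delta_0+\kappa_+\delta_\ell)$.

The permeable form with these parameters has, on $\partial U_h$, the response with transfer matrix $P_hT_0P_h=T_h$. So it has the same $Q_h$ as $L$ for every $h$. By Lemma 3, it is the form of $L$. Restoring the shift $b$ completes the proof. ∎
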